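\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Remote Points via Semi-Random XOR Refutation:\\ The Odd-Locality Case without Hypergraph Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami, Lyu and Yuan showed that a string drawn from an almost $k$-wise independent distribution is certifiably far from the range of any circuit that is made of $t$-query decision trees and has enough outputs. For odd $t$ their proof calls on the refutation algorithm of Hsieh, Kothari and Mohanty, which needs a multi-level hypergraph decomposition and an edge-deletion process.

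We give a short, self-contained proof that uses neither. It rests on one lemma: a graph with pseudorandom signs can be refuted if the label of a random edge is hard to guess from either endpoint. Even arity follows at once. For odd arity we lift the constraints first and then split them at a single threshold, after which the lemma applies to each part by direct counting.
\end{abstract}

\section{Introduction}

Korten, Pitassi and Impagliazzo \cite{KPI25} derived new cell-probe lower bounds from the refutation of CSPs with pseudorandom right-hand sides, for an even number of probes. Guruswami, Lyu and Yuan \cite{GLY25} extended these bounds to an odd number of probes. They reduce the problem to semi-random XOR and observe that the analysis of \cite{HKM23} needs only limited independence. The hardest step, the odd-arity refutation itself, is imported from \cite{HKM23}. In this paper we replace that step by a simpler argument and prove the main theorem of \cite{GLY25} from scratch.

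\medskip\noindent\textbf{Roadmap of Introduction.} Section~\ref{sec:statement} states the theorem and compares the known proofs. Section~\ref{sec:ds} recalls its consequence for data structures, and Section~\ref{sec:tech} describes our argument and its sources.

\subsection{Certifying Remote Points}\label{sec:statement}

\paragraph*{Notation.} Logarithms are to base $2$, and $\Delta$ is relative Hamming distance. We call a distribution on $\{\pm1\}^m$ \emph{$\eta$-almost $k$-wise independent} if every pattern on every $k$ coordinates has probability within $\eta$ of $2^{-k}$. This is implied by the total-variation and multiplicative versions of the notion.

\begin{theorem}[Main; {\cite[Theorem 1]{GLY25}}]\label{thm:main}
There is a universal constant $c$ with the following property. Let $n\ge4$, $t\ge2$, $w\ge1$ and $k$ be integers with $t\log n\le k\le n\log n$. Let $\eps\in(0,1)$ and $|\Sigma|=2^w$. Suppose that every output of $C:\Sigma^n\to\{\pm1\}^m$ is computed by an adaptive $t$-query decision tree, and that
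\[
m\ \ge\ n\cdot\Bigl(\frac{n\log n}{k}\Bigr)^{t/2-1}\cdot\log n\cdot\eps^{-4}\cdot2^{ctw}.
\]
Let $\cD$ be $\eta$-almost $k$-wise independent on $\{\pm1\}^m$, with $\eta\le(2^{-tw}\eps^4\,2^{-k})^c$. Then, with probability at least $1-2^{-k}\ge 1-n^{-t}$ over $b\sim\cD$,
\[
\min_{x\in\Sigma^n}\Delta(C(x),b)\ \ge\ \frac12-\eps ,
\]
and a deterministic algorithm that is given $C$ and $b$ certifies this inequality. The algorithm never certifies a false inequality. Its running time is $\poly(m,2^k)$, which is $\poly(m,n^{O(t)})$ for $k=O(t\log n)$.
\end{theorem}

\paragraph*{On the statement.} Besides excluding $n\le 3$, we have made three points explicit.
\begin{itemize}
\item We need $t\ge2$. For $t=1$ and $k\approx\log n$, the identity map would be a counterexample. One-query trees are covered by the case $t=2$.
\item We need $k\le n\log n$. The proof in \cite{GLY25} also needs this, since it works with sets of about $k/\log n$ variables. Without it, taking $t\ge5$ and $k=m\to\infty$ would allow $\eps=o(m^{-1/2})$, where the conclusion fails for uniform $b$.
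\item The running time is printed in \cite{GLY25} as $\poly(m,n^{O(t)})$ for every $k$, but the algorithm there takes time $n^{O(k/\log n)}=2^{O(k)}$, as ours does. The printed time at $k\approx n\log n$ would give a polynomial-time refutation of random $3$-XOR with $O(n\log n)$ constraints. That is widely believed to be impossible, and we do not claim it.
\end{itemize}

\paragraph*{Discussion.} The proofs we know of the full odd-arity trade-off \cite{GKM22,HKM23} begin by decomposing the hypergraph according to the codegrees of sets of every size. The simpler one, \cite{HKM23}, then builds a Kikuchi graph for each level of the decomposition and deletes its congested edges. It bounds the loss by a sum over intersection patterns and rebalances what is left.

The recent proofs of the hypergraph Moore bound \cite{BKNPW26,SH26} remove a logarithmic factor in the related problem of finding even covers. For odd arity they keep the decomposition, followed by pruning or reweighting of congested edges. Kothari and Lin \cite{KL26} treat the dense regime $m\ge n^{t/2+\Omega(1)}$, using codegree conditions and the removal of rows.

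Our proof never looks at codegrees and has no loss from deletions to estimate. It also needs no Fourier analysis and no matrix concentration inequality. For exactly $k$-wise independent distributions it gives $\eps^{-3}$ in place of $\eps^{-4}$. We spend this saving to obtain the stated bound on $\eta$, which is polynomial in $\eps$; the calculation in \cite[Section 4]{GLY25} asks for $\eta\le\eps^{\Theta(k)}$.

\subsection{Data Structure Lower Bounds}\label{sec:ds}

The query algorithm of a data structure with $n$ cells, word length $w$ and $t$ probes is a circuit $C$ as above. Its range contains every string of $m$ answers that the structure can store. Suppose that these strings support a distribution as in Theorem~\ref{thm:main} with $\eps=1/4$, and that $t\log n\le k\le n\log n$. Then the hypothesis on $m$ must fail, so
\[
n\log n\ \ge\ m^{2/t}\,k^{1-2/t}\,2^{-O(w)}.
\]
This is the cell-probe bound of \cite{KPI25,GLY25}.

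\subsection{Our Techniques}\label{sec:tech}

\paragraph*{Hiding the label.} Consider a graph whose edges are labeled by constraints and signed accordingly. The trace method succeeds if a random walk rarely reuses a constraint. We show that an average-case condition ensures this: nobody who sees one endpoint of a random edge can name a constraint in its label, except with small probability (Lemma~\ref{lem:hide}).

For even $t$, split each constraint into halves $\alpha_i,\beta_i$ and take a random small set $\nu$ as noise. Join $\nu+\alpha_i$ to $\nu+\beta_i$ by an edge labeled $i$, where $+$ is symmetric difference. There are many more pairs $(i,\nu)$ than vertices, so $i$ is hidden.

\paragraph*{Odd arity.} Now each constraint has one extra variable, and we group the constraints by that variable. Call a pair $(i,\nu)$ \emph{heavy} if many pairs from its group share one of its endpoints, and \emph{light} otherwise. Each alternative helps.
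\begin{itemize}
\item For light pairs we remove the extra variable by Cauchy--Schwarz. Lightness says that each constraint labels few edges at any vertex of the resulting graph.
\item For a heavy pair we attach the extra variable to the crowded endpoint. The crowd hides $i$ within its group, and adding a few random \emph{decoy} constraints hides the group.
\end{itemize}
An endpoint can be crowded for many reasons, one for each way in which constraints overlap each other and the noise. The decomposition in earlier proofs separates these reasons in advance. Because we split the pairs $(i,\nu)$ and not the constraints $i$, the reason never matters.

\paragraph*{Sources.} The even-arity graph is a variant of the Kikuchi graph of \cite{WEM19,Has20}. The proof of Lemma~\ref{lem:hide} is the reweighted walk count of \cite{HKM23} with a different weight. That such counts need only limited independence is the observation behind \cite{KPI25,GLY25}. The Cauchy--Schwarz step goes back at least to \cite{CGL07}, and cutting the groups to bounded size is standard (see \cite{GKM22,KL26}).

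The closest precedent for our split is the work of Abascal, Guruswami and Kothari \cite{AGK21}, who divide the constraints into a heavy and a bounded-degree part in the polynomial-time regime. The decoys resemble the auxiliary sets in the bipartite Kikuchi graphs of \cite{JM25}. Asking whether a planted set can be recovered from noise echoes \cite{MNSZ22}. Our contribution is the guessing criterion and the split after lifting, which together with the decoys give the whole trade-off from one threshold.

\section{The Reduction to XOR}\label{sec:reduction}

\paragraph*{Notation.} We identify subsets of $[N]$ with vectors in $\mathbb{F}_2^N$ and write $y^e=\prod_{j\in e}y_j$. Thus $y^{e+e'}=y^ey^{e'}$ for $y\in\{\pm1\}^N$. A \emph{$t$-XOR scheme} $\psi$ is a list $e_1,\dots,e_m$ of $t$-subsets of $[N]$, with repetitions allowed. For $b\in\{\pm1\}^m$ put
\[
\psi_b(y)=\frac1m\sum_{i=1}^m b_i\,y^{e_i},\qquad \val(\psi_b)=\max_{y\in\{\pm1\}^N}|\psi_b(y)|.
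\]

We expand each tree over its leaves, in the combinatorial spirit of \cite{KPI25}. Below, $\odot$ is the entrywise product.

\begin{lemma}\label{lem:reduction}
Let $C$ be as in Theorem~\ref{thm:main} and let $N=n2^w$. From $C$ one can efficiently construct, for each $a\in\Sigma^t$, a $t$-XOR scheme $\psi^a$ on $N$ variables and signs $\sigma^a\in\{\pm1\}^m$ such that, for all $x$ and $b$,
\[
1-2\Delta(C(x),b)\ \le\ \sum_{a\in\Sigma^t}\val\bigl(\psi^a_{\sigma^a\odot b}\bigr).
\]
\end{lemma}

\begin{proof}
The bounds on $k$ give $t\le n$, so we may assume that every path of every tree queries exactly $t$ distinct cells. Identify $[N]$ with $[n]\times\Sigma$. Suppose that tree $i$, on receiving the answers $a=(a_1,\dots,a_t)$, queries the cells $p_1,\dots,p_t$. Let $\sigma^a_i$ be its output, and let $e^a_i=\{(p_1,a_1),\dots,(p_t,a_t)\}$ be the $i$-th set of $\psi^a$.

Given $x$, put $y_{(p,z)}=\one\{x_p=z\}$. Exactly one leaf is reached, so $C(x)_i=\sum_a\sigma^a_i\,y^{e^a_i}$. Hence
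\[
1-2\Delta(C(x),b)=\frac1m\sum_i b_i\,C(x)_i=\sum_a\psi^a_{\sigma^a\odot b}(y).
\]
Each summand is multilinear in $y$, so its maximum over $[-1,1]^N$ is attained on $\{\pm1\}^N$.
\end{proof}

\section{Pseudorandom Distributions and Certificates}\label{sec:prelim}

A distribution $\cD$ on $\{\pm1\}^m$ is \emph{$k$-wise $\xi$-biased} if $|\E_{b\sim\cD}\prod_{i\in T}b_i|\le\xi$ for all $T$ with $1\le|T|\le k$. Multiplying $b$ by fixed signs preserves this property. An $\eta$-almost $k$-wise independent distribution is $k$-wise $2^k\eta$-biased.

A \emph{certificate} for a quantity $F(b)$ is a nonnegative function $U$ with $U(b)\ge F(b)$ for \emph{every} $b$. We measure it by
\[
\|U\|_q=\bigl(\E_{b\sim\cD}\,U(b)^q\bigr)^{1/q}.
\]
By the triangle inequality for this norm, certificates can be added without a union bound. Ours are built from rational numbers by sums and roots, and computing one means approximating it to any requested number of bits.

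\section{Refuting Semi-Random $t$-XOR}\label{sec:refute}

Until Section~\ref{sec:final}, fix a $k$-wise $\xi$-biased distribution $\cD$ and an even integer $q\ge2$ with $2q\le k$.

\begin{theorem}\label{thm:xor}
Let $\psi$ be a $t$-XOR scheme with $N$ variables and $m$ constraints, where $t\ge2$. Let $1\le r\le\min\{k,N\}$ be an integer, let $\delta\in(0,1)$ be a power of two, and put $L=(N+1)^{2r+t}$. Suppose that
\[
m\ \ge\ \sqrt t\cdot k\cdot(2N/r)^{t/2}\cdot\delta^{-3}\qquad\text{and}\qquad \xi\le\delta^{2q}.
\]
Then $\val(\psi_b)$ has a certificate $U$, computable in time $\poly(m,L)$, with $\|U\|_q\le60\,L^{1/q}\,\delta$.
\end{theorem}

\paragraph*{Organization of the proofs.} Section~\ref{sec:hide} contains the only spectral argument. Sections~\ref{sec:even} and~\ref{sec:odd} deduce Theorem~\ref{thm:xor} for even and odd $t$. Section~\ref{sec:final} chooses the parameters for Theorem~\ref{thm:main}.

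\subsection{Graphs That Hide Their Labels}\label{sec:hide}

\begin{definition}
A \emph{labeled graph} on a finite set $V$ is a random triple $(X,Y,S)$ whose law does not depend on $b$. The endpoints $X,Y$ lie in $V$. The label $S$ is either the blank $\bot$ or an $h$-subset of $[m]$, where $h\in\{1,2\}$ is fixed for the graph. We write $b_S=\prod_{i\in S}b_i$; the blank has no elements and $b_\bot=0$. The \emph{value} of the graph is
\[
\max_{\phi:V\to\{\pm1\}}\bigl|\E[\,b_S\,\phi(X)\phi(Y)\,]\bigr|,
\]
where the expectation is over the triple. The graph is \emph{$\gamma$-hiding} if every guessing rule $f:V\to[m]$ satisfies
\[
\Pr[f(X)\in S]\le\gamma\qquad\text{and}\qquad\Pr[f(Y)\in S]\le\gamma .
\]
\end{definition}

\begin{lemma}\label{lem:hide}
Let $\theta>0$ satisfy $\xi\le\theta^q$. The value of a $(\theta^2/k)$-hiding labeled graph has a certificate $U$ with $\|U\|_q\le6\,|V|^{1/q}\,\theta$. Given $\theta$ and the law of the graph, $U$ is computable in polynomial time.
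\end{lemma}

\begin{proof}
Put $\gamma=\theta^2/k$. Exchanging $X$ and $Y$ with probability $1/2$ preserves the value and the hiding property, so we may assume that the law is symmetric. Discard vertices of probability zero. Define a symmetric matrix $A$ and a diagonal matrix $\Gamma$ by
\[
A_{v,v'}=\E\bigl[b_S\,\one\{X=v,\ Y=v'\}\bigr],\qquad
\Gamma_{v,v}=\Pr[X=v]+\frac1\gamma\max_{i\in[m]}\Pr[X=v,\ i\in S].
\]
The hiding property, applied to the rule that sends $v$ to a maximizing $i$, gives $\tr\Gamma\le2$. Let $Z=\tr\bigl((\Gamma^{-1}A)^q\bigr)$. Since $q$ is even, every $\phi\in\{\pm1\}^V$ satisfies
\[
|\phi^\top A\phi|\ \le\ \|\Gamma^{-1/2}A\Gamma^{-1/2}\|_{2\to2}\cdot\tr\Gamma\ \le\ 2Z^{1/q}.
\]
So $U=2Z^{1/q}$ is a certificate, and it suffices to show that $\E_bZ\le|V|(3\theta)^q$.

Give a step from $v$ to $v'$ with non-blank label $T$ the weight $\Pr[(X,Y,S)=(v,v',T)]/\Gamma_{v,v}$. By the definition of $\Gamma$:
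\begin{enumerate}
\item[(a)] the steps leaving $v$ have total weight at most $1$;
\item[(b)] the steps leaving $v$ whose label contains a given $i$ have total weight at most $\gamma$.
\end{enumerate}
Now $Z$ is a sum over closed walks of length $q$. A walk with labels $T_1,\dots,T_q$ contributes the product of its step weights times $b_{T_1}\cdots b_{T_q}$. These labels involve at most $hq\le k$ indices. By (a), the walks in which some index occurs an odd number of times contribute at most $|V|\xi\le|V|\theta^q$ to $\E_bZ$.

Any other walk involves at most $hq/2$ distinct indices. So at most $q/2$ of its labels are disjoint from all earlier labels, and at least $q/2$ of them repeat an index. Fix the starting vertex and $q/2$ positions at which an index is repeated, and sum over the steps one at a time. By (b), each of these positions gives a factor of at most $k\gamma=\theta^2$. By (a), every other position gives a factor of at most $1$. These walks therefore contribute at most $|V|\,2^q\theta^q$, and $\E_bZ\le|V|(1+2^q)\theta^q\le|V|(3\theta)^q$.
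\end{proof}

\subsection{The Even-Arity Case}\label{sec:even}

The following notation serves both parities. Let $s=\lfloor t/2\rfloor$ and $K=(2N/r)^s$. Let $B$ and $B^+$ consist of the subsets of $[N]$ of size at most $r$ and at most $r+s$, respectively. Since $\binom N{j+1}\le\frac N{j+1}\binom Nj$, raising the size limit from $j\ge r$ to $j+1$ multiplies the number of sets by at most $1+N/r\le 2N/r$. Together with the hypothesis on $m$, this gives
\begin{equation}\label{eq:ball}
|B^+|\le K|B|\qquad\text{and}\qquad K/m\le\delta^2/k .
\end{equation}

Let $t$ be even, and write $e_i=\alpha_i+\beta_i$ with $|\alpha_i|=|\beta_i|=s$. Draw $(i,\nu)$ uniformly from $[m]\times B$, and define a graph on $B^+$ by
\[
X=\nu+\alpha_i,\qquad Y=\nu+\beta_i,\qquad S=\{i\}.
\]
For $\phi(v)=y^v$ we have $\E[b_S\phi(X)\phi(Y)]=\psi_b(y)$, so the value of the graph is at least $\val(\psi_b)$.

An endpoint and the index $i$ together determine $\nu$. So a guessing rule is correct on at most $|B^+|$ of the $m|B|$ outcomes. By \eqref{eq:ball} the graph is $(\delta^2/k)$-hiding. As $|B^+|\le L$, Lemma~\ref{lem:hide} with $\theta=\delta$ proves Theorem~\ref{thm:xor} for even $t$.

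\subsection{The Odd-Arity Case}\label{sec:odd}

Let $t=2s+1$, and write $e_i=u_i+\alpha_i+\beta_i$ with $|u_i|=1$ and $|\alpha_i|=|\beta_i|=s$. Put
\[
d=\lceil r/t\rceil,\qquad \tau=\frac{k}{d\,\delta^2}.
\]
The hypothesis on $m$ gives $m\ge kK\sqrt{N/d}\cdot\delta^{-3}$. Since $d\le N$ and $kK\ge N$, it follows that
\begin{equation}\label{eq:odd}
\frac Nm\le\delta^2\qquad\text{and}\qquad\frac{\tau K^2N}{m^2}\le\frac{\delta^4}{k}.
\end{equation}

\subsubsection{Splitting the Lifted Constraints}

Let $g=\lceil m/N\rceil$. Cut the constraints into groups of size at most $g$, so that $u_i$ is constant on each group. This takes at most $m/g+N\le2N$ groups. Add dummy indices with $\alpha_i=\beta_i=\emptyset$ until there are exactly $2N$ groups, each of size exactly $g$ and with $u_i$ constant. There are now $M=2Ng\le4m$ indices. Write $G(i)$ for the group of $i$, and let $\Omega=[M]\times B$.

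Partition $\Omega$ into \emph{$\alpha$-fibers} according to the value of $(G(i),\,\nu+\alpha_i)$. The members of a fiber have distinct indices $i$, because $i$ determines $\nu$ within the fiber. Define \emph{$\beta$-fibers} in the same way. Divide the pairs $(i,\nu)$ with $i$ not a dummy into three parts:
\begin{itemize}
\item $\Omega_\alpha$, the pairs whose $\alpha$-fiber has more than $\tau$ members;
\item $\Omega_\beta$, the remaining pairs whose $\beta$-fiber has more than $\tau$ members;
\item $\Omega_0$, the \emph{light} pairs, both of whose fibers have at most $\tau$ members.
\end{itemize}
For $*\in\{\alpha,\beta,0\}$ let $F_*(y)=|\Omega|^{-1}\sum_{(i,\nu)\in\Omega_*}b_i\,y^{e_i}$. Then
\begin{equation}\label{eq:split}
\psi_b(y)=\frac Mm\bigl(F_\alpha(y)+F_\beta(y)+F_0(y)\bigr).
\end{equation}

\subsubsection{Light Pairs}

Choose a uniform group $G$, and then two independent uniform elements $(i,\nu),(j,\nu')$ of $G\times B$. Define a graph on $B^+\times B^+$, which has at most $L$ vertices, by
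\[
X=(\nu+\alpha_i,\ \nu'+\alpha_j),\qquad Y=(\nu+\beta_i,\ \nu'+\beta_j).
\]
Let $S=\{i,j\}$ if $i\ne j$ and both pairs are light, and let $S=\bot$ otherwise.

For $\phi(v,v')=y^{v+v'}$ we have $\phi(X)\phi(Y)=y^{e_i}y^{e_j}$ whenever $S\neq\bot$, because $u_i=u_j$. Write $F_0(y)$ as an average over $G$ and apply Cauchy--Schwarz. Since $\Pr[i=j]=1/g\le\delta^2$, we get
\begin{equation}\label{eq:cs}
F_0(y)^2\ \le\ \delta^2+\E[b_S\,\phi(X)\phi(Y)].
\end{equation}

\emph{The graph hides its labels.} Fix a rule $f$ and a vertex $(v,v')$. We count the outcomes with $X=(v,v')$ and $f(v,v')\in S$. If $i=f(v,v')$, then $\nu$ and $G$ are determined, and $(j,\nu')$ is a light member of the $\alpha$-fiber given by $(G,v')$. This leaves at most $\tau$ outcomes. The same holds if $j=f(v,v')$. There are $2Ng^2|B|^2$ equally likely outcomes in all, so \eqref{eq:ball} and \eqref{eq:odd} give
\[
\Pr[f(X)\in S]\ \le\ \frac{2\tau\,|B^+|^2}{2Ng^2|B|^2}\ \le\ \frac{\tau K^2N}{m^2}\ \le\ \frac{\delta^4}k .
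\]
The argument for $Y$ is the same, with $\beta$-fibers.

Lemma~\ref{lem:hide} with $\theta=\delta^2$ gives a certificate $U'$ for the value of this graph. By \eqref{eq:cs}, $U_0=\sqrt{\delta^2+U'}$ is a certificate for $\max_y|F_0(y)|$, and
\[
\|U_0\|_q\ \le\ \|\delta^2+U'\|_q^{1/2}\ \le\ (7L^{1/q})^{1/2}\,\delta\ \le\ 3L^{1/q}\delta .
\]

\subsubsection{Heavy Pairs}

We treat $\Omega_\alpha$; for $\Omega_\beta$, exchange the roles of $\alpha$ and $\beta$. Choose a uniform sequence $i_1,\dots,i_d$ of indices from $d$ distinct groups, and an independent uniform $\nu\in B$. The indices $i_2,\dots,i_d$ are the decoys. Put
\[
X=\nu+\sum_{\ell=1}^d(u_{i_\ell}+\alpha_{i_\ell}),\qquad
Y=\nu+\beta_{i_1}+\sum_{\ell=2}^d(u_{i_\ell}+\alpha_{i_\ell}).
\]
Let $S=\{i_1\}$ if $(i_1,\nu)\in\Omega_\alpha$, and let $S=\bot$ otherwise. Both endpoints have size at most $r+dt\le2r+t$, so the graph has at most $L$ vertices.

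The pair $(i_1,\nu)$ is uniform on $\Omega$, and $X+Y=e_{i_1}$ whenever $S\ne\bot$. Hence $\phi(v)=y^v$ gives $\E[b_S\phi(X)\phi(Y)]=F_\alpha(y)$.

\emph{The endpoint $Y$ hides the label.} Condition on the decoys. They exclude fewer than $N$ groups, so $(i_1,\nu)$ is uniform on at least $Ng|B|\ge m|B|$ pairs. Seeing $Y$ now amounts to seeing $\nu+\beta_{i_1}\in B^+$. As in the even case, a rule is correct on at most $|B^+|$ pairs. So $\Pr[f(Y)\in S]\le K/m\le\delta^2/k$.

\emph{The endpoint $X$ hides the label.} Condition on the decoys and on the $\alpha$-fiber of $(i_1,\nu)$. This fixes $X$ and $G(i_1)$, and leaves $(i_1,\nu)$ uniform on the fiber. The event $f(X)\in S$ is possible only if $f(X)\in G(i_1)$ and the fiber has more than $\tau$ members. Even then it holds for at most one member. Therefore
\[
\Pr[f(X)\in S]\ \le\ \frac1\tau\,\Pr[f(X)\in G(i_1)]\ \le\ \frac1{\tau d}\ =\ \frac{\delta^2}k .
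\]
For the second inequality, note that the $d$ events $f(X)\in G(i_\ell)$ are disjoint. They are also equally likely, because $X$ is symmetric in $i_1,\dots,i_d$.

Lemma~\ref{lem:hide} with $\theta=\delta$ now gives certificates $U_\alpha$ and $U_\beta$ for $\max_y|F_\alpha(y)|$ and $\max_y|F_\beta(y)|$. Each has norm at most $6L^{1/q}\delta$.

\subsubsection{Completing the Odd-Arity Case}

By \eqref{eq:split}, $U=4(U_\alpha+U_\beta+U_0)$ is a certificate for $\val(\psi_b)$, and $\|U\|_q\le4(6+6+3)L^{1/q}\delta=60L^{1/q}\delta$.

The fibers and the law of the light graph are found by enumeration. For a heavy graph, enumerate $(i_1,\nu)$ and compute the law of the decoy sum by dynamic programming over the other groups, recording the number of decoys chosen so far and their sum. All of this takes time $\poly(m,L)$. Theorem~\ref{thm:xor} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

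Let $N=n2^w$ and $r=\lceil k/\log N\rceil$, so that $r\le\min\{k,N\}$. From $N^r\le2^kN$, $n^t\le2^k$ and $\log N\le(1+w)\log n$ we get
\begin{equation}\label{eq:sizes}
L\le N^{4r+2t}\le2^{8k+4tw},\qquad
\sqrt t\,k\Bigl(\frac{2N}r\Bigr)^{t/2}\le2^{O(tw)}\cdot n\Bigl(\frac{n\log n}k\Bigr)^{t/2-1}\log n .
\end{equation}

We use shorter walks when $\eps$ is small, to limit the demand on $\eta$. Put $\lambda=\log(2^{tw}/\eps)$ and
\[
q=2\min\bigl\{\lfloor k/4\rfloor,\ \lceil14k/\lambda\rceil\bigr\}.
\]
Since $k\ge4$, we have $2\le q\le k/2$. Moreover $k/q\le4+\lambda/28$ and $q\lambda\le28k+2\lambda$. Let $\delta$ be the largest power of two not exceeding $\eps\,2^{-9k/q-3tw-6}$. Then
\[
\delta^{-3}\le\eps^{-3}\,2^{\lambda+O(tw)}=\eps^{-4}\,2^{O(tw)},\qquad
\delta^{2q}\ge2^{-O(k+q\lambda)}\ge(2^{-tw}\eps\,2^{-k})^{O(1)}.
\]
So if $c$ is a large enough constant, both hypotheses of Theorem~\ref{thm:xor} hold with $\xi=2^k\eta$.

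Apply that theorem to each of the $2^{tw}$ schemes of Lemma~\ref{lem:reduction}, with right-hand side $\sigma^a\odot b$. Let $W(b)$ be the sum of the resulting certificates. Then $1-2\Delta(C(x),b)\le W(b)$ for all $x$ and $b$. By \eqref{eq:sizes} and $q\ge2$,
\[
\|W\|_q\ \le\ 2^{tw}\cdot60\cdot2^{8k/q+2tw}\,\delta\ \le\ 2^{-k/q}\,\eps .
\]
Markov's inequality for $W^q$ gives $\Pr[W(b)>\eps]\le2^{-k}$.

The algorithm computes an upper estimate of $W(b)$ with error at most $\eps$, and certifies if the estimate is at most $2\eps$. Whenever it does so, $\Delta(C(x),b)\ge\frac12-\eps$ for every $x$. It does so with probability at least $1-2^{-k}$. Since $2^{tw}\le m$, its running time is $2^{tw}\poly(m,L)=\poly(m,2^k)$. \qed

\paragraph*{Exact independence.} If $\eta=0$, take $q=2\lfloor k/4\rfloor$ instead. Then $k/q\le4$ and $\delta=\eps\,2^{-O(tw)}$, so Theorem~\ref{thm:main} holds with $\eps^{-3}$ in place of $\eps^{-4}$.

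\begin{thebibliography}{BKNPW26}

\bibitem[AGK21]{AGK21} J.~Abascal, V.~Guruswami and P.~K.~Kothari. Strongly refuting all semi-random Boolean CSPs. SODA 2021. arXiv:2009.08032.

\bibitem[BKNPW26]{BKNPW26} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang. The hypergraph Moore bound. arXiv:2607.14068, 2026.

\bibitem[CGL07]{CGL07} A.~Coja-Oghlan, A.~Goerdt and A.~Lanka. Strong refutation heuristics for random $k$-SAT. \emph{Combinatorics, Probability and Computing}, 2007.

\bibitem[GKM22]{GKM22} V.~Guruswami, P.~K.~Kothari and P.~Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. STOC 2022.

\bibitem[GLY25]{GLY25} V.~Guruswami, X.~Lyu and W.~Yuan. Cell-probe lower bounds via semi-random CSP refutation: simplified and the odd-locality case. arXiv:2507.22265, 2025.

\bibitem[Has20]{Has20} M.~B.~Hastings. Classical and quantum algorithms for tensor principal component analysis. \emph{Quantum}, 2020.

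\bibitem[HKM23]{HKM23} J.-T.~Hsieh, P.~K.~Kothari and S.~Mohanty. A simple and sharper proof of the hypergraph Moore bound. SODA 2023. arXiv:2207.10850.

\bibitem[JM25]{JM25} O.~Janzer and P.~Manohar. A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite Kikuchi graphs. FOCS 2025.

\bibitem[KL26]{KL26} P.~K.~Kothari and A.~D.~Lin. An approximate Cauchy--Schwarz inequality and improved bounds for Sherali--Adams refutation of semirandom CSPs. arXiv:2608.18048, 2026.

\bibitem[KPI25]{KPI25} O.~Korten, T.~Pitassi and R.~Impagliazzo. Stronger cell probe lower bounds via local PRGs. FOCS 2025. ECCC TR25-030.

\bibitem[MNSZ22]{MNSZ22} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik. A second moment proof of the spread lemma. Preprint, 2022.

\bibitem[SH26]{SH26} A.~Schmidhuber and M.~B.~Hastings. A spectral proof of the hypergraph Moore bound. arXiv:2607.26028, 2026.

\bibitem[WEM19]{WEM19} A.~S.~Wein, A.~El~Alaoui and C.~Moore. The Kikuchi hierarchy and tensor PCA. FOCS 2019.

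\end{thebibliography}

\end{document}
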